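# Lifetime of a quantum vortex: exact large-$N$ laws from the stochastic projected Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex lifetimes in warm Bose-Einstein condensates have so far come from simulations, or from models that keep only the position of the core. We derive them from the three-dimensional simple-growth stochastic projected Gross-Pitaevskii equation (SPGPE), with no ansatz for the field. The atom number $N$ is taken large at fixed $T/T_c$, interaction parameter and dimensionless damping, so that the simulated thermal cloud keeps a finite fraction of the atoms. For every trap aspect ratio and repulsive coupling, we prove that a central vortex is lost at the time $[1+o(1)]\ln N/(3\Gamma)$, where $\Gamma>0$ is the growth rate of a damped Bogoliubov mode. If that mode is non-degenerate, the whole field converges to one deterministic trajectory, up to a random rotation and a Gumbel-distributed delay. We then find exactly how much the reservoir noise shortens the lifetime. For a spherical trap we prove that every initial vortex configuration is expelled within a time of order $\ln N$.

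---

A vortex in a non-rotating condensate can lower its energy by moving off the trap axis [1], and a thermal cloud allows it to do so. Its lifetime is therefore a natural test of finite-temperature dynamics. Rooney, Bradley and Blakie [2] simulated this process with the SPGPE [3] for $5\times10^5$ atoms in spherical and 4:1 oblate traps. They found lifetimes shorter than those of the damped equation without noise (DPGPE), and a nearly linear decline between $0.78T_c$ and $0.93T_c$. Later simulations examined Kelvin waves and number-conserving reservoir collisions [4].

Analytic treatments reduce the field to a vortex coordinate. Fedichev and Shlyapnikov obtained the outward spiral without noise [5]. The closest precursor of our work is that of Duine, Leurs and Stoof [6]. They used an ideal-gas ansatz for a straight vortex and a closed equation for its mean radius, and found a lifetime logarithmic in $N\hbar\omega/k_BT$. A related exit-time calculation appears in [7]. The most developed recent theories give friction and diffusion coefficients for point vortices in homogeneous planar gases [8,9]. None of these reductions controls the error made in discarding the rest of the field.

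For finitely many variables, logarithmic escape times and their limit laws are classical [10,11]. Those theorems do not cover the SPGPE at fixed $T/T_c$. Its number of modes grows like $N$, and their thermal energy exceeds the vortex energy by a diverging factor. Rigorous work on the trapped stochastic equation has concentrated on well-posedness and equilibrium [12].

In this paper we obtain the lifetime from the field equation in this regime. Vortex bending, sound, the thermal cloud below the cutoff and the projector are all retained. Theorem 1 gives the sharp departure time, Theorem 2 the lifetime distribution, and Theorem 3 the decay of arbitrary vortex configurations. The results are limit theorems at fixed damping, and we report no simulations.

## I. Stochastic PGPE at large atom number

### A. Equation of motion

Let the trap frequencies be $\omega_r$ and $\omega_z=\Lambda\omega_r$, and let $a>0$ be the scattering length. We measure length in $\ell=\sqrt{\hbar/m\omega_r}$, energy in $\hbar\omega_r/2$, time in $2/\omega_r$ and density in $(8\pi a\ell^2)^{-1}$. After removing the phase $e^{-i\mu t}$, the SPGPE of Ref. [2] is

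$$d\psi=-(\gamma+i)P\big[(H_0-\mu)\psi+|\psi|^2\psi\big]dt+\sqrt{2\gamma\eta}\,P\,dW,\tag{1}$$

$$H_0=-\nabla^2+r^2+\Lambda^2z^2,\qquad \eta=\frac{8\pi a}{\ell}\frac{k_BT}{\hbar\omega_r}.\tag{2}$$

Here $(r,\varphi,z)$ are cylindrical coordinates, and $\gamma$ is the dimensionless damping, written $\hbar\gamma/k_BT$ in [2]. The projector $P$ keeps the modes $\phi_n$ of $H_0$ with energy $\epsilon_n\le E$.

We treat $L^2(\mathbb R^3)$ as a real Hilbert space, with $\langle f,g\rangle=\mathrm{Re}\int\bar fg$ and norm $\|\cdot\|$. The process $W$ is a standard cylindrical Wiener process on this space. Dropping $W$ gives the DPGPE.

The bracket in (1) is the gradient $K'(\psi)$ of

$$K(\psi)=\tfrac12\langle\psi,(H_0-\mu)\psi\rangle+\tfrac14\int|\psi|^4 .$$

A *stationary state* is a solution of the unprojected equation $K'(\psi)=0$. For $\mu>2+\Lambda$, which we assume throughout, the minimizers are $e^{i\theta}\psi_0$ with $\psi_0>0$ [13].

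### B. The limit at fixed $T/T_c$

Let $N\to\infty$ at fixed $Na/\ell$, $T/T_c$ and occupation of the cutoff mode. Then $T$ and $E$ grow like $N^{1/3}$, and $\eta\propto N^{-2/3}$. The chemical potential is set by the condensate and stays finite. Accordingly, every limit below means

$$\eta\to0,\qquad c\,\eta^{-1/2}\le E\le C\eta^{-1/2},\qquad \mu,\ \Lambda,\ \gamma>0\ \text{fixed}.\tag{3}$$

Positive constants $c,C$ may change from line to line and are independent of $\eta$. The fixed $\mu$ may lie deep in the Thomas-Fermi regime, and the fixed $\gamma$ may be arbitrarily small.

Thermal modes contribute an amount of order $\eta E^2\sim1$ to $\|\psi\|^2$, and of order $\eta E^3\sim N^{1/3}$ to $K$. The noise is thus a small perturbation in neither atom number nor energy. The proofs use instead its small pointwise amplitude.

## II. Initial states and the vortex instability

### A. Vortex state and detection

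For $\mu>4+\Lambda$, the central vortex $\psi_v=F(r,z)e^{i\varphi}$ is the minimizer of $K$ among fields of this form. It is smooth and rapidly decreasing, with $F>0$ off the axis. It is invariant under the rotations $(\mathcal R_\alpha\psi)(\varphi)=e^{i\alpha}\psi(\varphi-\alpha)$. We start from

$$\psi(0)=P\psi_v+Z_0.\tag{4}$$

The initial thermal cloud $Z_0$ is any centred Gaussian field in the range of $P$, independent of $W$, with covariance at most $C\eta H_0^{-1}$. This includes a Rayleigh-Jeans cloud and the case $Z_0=0$.

The *detection lifetime* $t_R$ is the first time at which $\psi$ has a zero on the circle $r=R$, $z=0$. The winding number around this circle cannot change before $t_R$.

### B. Growth rate

At a stationary state $\psi_*$, define

$$Mw=2|\psi_*|^2w+\psi_*^2\bar w,\qquad \mathcal H=H_0-\mu+M,\qquad B=-(\gamma+i)\mathcal H,$$

and let $Q(w)=\langle w,\mathcal Hw\rangle$. The operator $B$ is a bounded perturbation of $-(\gamma+i)H_0$. It therefore generates a compact analytic semigroup and has finitely many eigenvalues in each right half-plane. The *growth rate* is the largest real part of an eigenvalue. For $\psi_v$ we call it $\Gamma$.

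It is familiar that a vortex has a negative-energy mode, which damping destabilizes [1,14,15]. We need this for all parameter values.

**Lemma 1.** *If $Q$ takes a negative value, the growth rate is positive. This is the case for $\psi_v$, for all $\Lambda>0$ and $\mu>4+\Lambda$.*

*Proof.* Along $\dot w=Bw$ we have

$$\frac{d}{dt}Q(w)=-2\gamma\|\mathcal Hw\|^2.\tag{5}$$

Let $-\kappa$ be the negative eigenvalue of $\mathcal H$ closest to zero. Then $\|\mathcal Hw\|^2\ge-\kappa Q(w)$, so an initially positive $-Q$ grows at least like $e^{2\gamma\kappa t}$. Since $-Q(w)\le\mu\|w\|^2$, the growth rate is at least $\gamma\kappa$.

For the vortex, take $w=e^{i\varphi}(p\cos\varphi-iq\sin\varphi)$ with real $p(r,z)$ and $q(r,z)$. Then

$$Q=\frac12\int\Big[|\nabla p|^2+|\nabla q|^2+\frac{2(p-q)^2}{r^2}+U(p^2+q^2)+2F^2p^2\Big],$$

where $U=r^2+\Lambda^2z^2-\mu+F^2$. The pair $(F_r,F/r)$ represents $\partial_x\psi_v$, and differentiating the stationary equation gives $\mathcal H\partial_x\psi_v=-2x\psi_v$.

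Split $F_r=F_r^+-F_r^-$ into positive and negative parts. Let $w_+$ and $w_-$ correspond to $(F_r^+,F/r)$ and $(F_r^-,0)$. Both have finite energy, because $|F_r^+-F/r|\le|F_r-F/r|$. As $w_+=\partial_x\psi_v+w_-$,

$$Q(w_+)=\langle w_+,\mathcal H\partial_x\psi_v\rangle+\langle w_+,\mathcal Hw_-\rangle=-\int\Big(rFF_r^++\frac{FF_r^-}{r^3}\Big)<0.\qquad\square$$

Integrating (5) from $t=-\infty$ shows that $Q$ is negative definite on the unstable subspace. For the vortex, $\mathcal H$ couples only the angular momenta $l$ and $2-l$. Moreover $\mathcal H\ge H_0-\mu+F^2$, and the latter operator is non-negative for $|l|\ge1$, since $F$ is its positive zero mode at $l=1$.

All unstable modes therefore have the form $w=f_1(r,z)+\overline{f_2(r,z)}\,e^{2i\varphi}$. They are found from

$$-\begin{pmatrix}\gamma+i&0\\0&\gamma-i\end{pmatrix}\mathsf H\begin{pmatrix}u\\v\end{pmatrix}=\lambda\begin{pmatrix}u\\v\end{pmatrix},\qquad \mathsf H=\begin{pmatrix}h_0+2F^2&F^2\\F^2&h_2+2F^2\end{pmatrix},\tag{6}$$

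where $h_l$ is $H_0-\mu$ at angular momentum $l$. Write a leading eigenvalue as $\lambda=\Gamma+i\Omega$. Since the expectation value of $\mathsf H$ is real,

$$\Gamma\int\big(|u|^2-|v|^2\big)=\gamma\,\Omega\int\big(|u|^2+|v|^2\big).\tag{7}$$

Theorem 2 uses the following condition, and the other theorems do not.

> **(S)** Exactly one eigenvalue of (6), counted with algebraic multiplicity, has real part $\Gamma$.

Because $Q$ is negative on the unstable subspace, (S) holds whenever $\mathsf H$ has just one negative eigenvalue. The bound $\mathsf H\ge\mathrm{diag}(h_0,0)$ proves this for $\mu\le\min(6+\Lambda,\,2+3\Lambda)$. At stronger coupling, Thomas-Fermi and numerical studies find a single anomalous mode in spherical and oblate traps [14], but we have not proved this.

## III. Results

### A. Departure time of the central vortex

Define

$$t_\eta=\frac{\ln(1/\eta)}{2\Gamma}=\frac{\ln N}{3\Gamma}+O(1).\tag{8}$$

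Let $\mathcal O$ be the set of states obtained from $\psi_v$ by a change of phase and a symmetry of the trap.

**Theorem 1.** *Let $\Lambda>0$ and $\mu>4+\Lambda$, and let $\psi$ solve (1) and (4). There is $\delta_0>0$ such that, for each $0<\varepsilon<1$, the following hold with probability tending to one:*

*(i) $\|\psi(t)-\psi_v\|_\infty\le\varepsilon$ for all $t\le(1-\varepsilon)t_\eta$;*

*(ii) $\inf_{f\in\mathcal O}\|\psi(t)-f\|_\infty\ge\delta_0$ for all $t$ with $(1+\varepsilon)t_\eta\le t\le\eta^{-1/2}$.*

The proofs of the theorems are in the appendices. Part (ii) shows that the departure is more than a phase drift or a rigid tilt of the line. The central vortex does not return during times of order $N^{1/3}$.

### B. Lifetime distribution and comparison of models

Assume (S), and write the growing mode with complex amplitude $c$ as $\chi[c]=cu+\overline{cv}\,e^{2i\varphi}$. Since $\mathsf H$ is real and symmetric, the amplitude of this mode in a perturbation with components $(f_1,f_2)$ is

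$$c(w)=\frac1D\int\big[(\gamma-i)uf_1+(\gamma+i)vf_2\big],\qquad D=\int\big[(\gamma-i)u^2+(\gamma+i)v^2\big].\tag{9}$$

Simplicity of $\lambda$ ensures $D\ne0$. Suppose that the law of $Z_0$ is invariant under $\mathcal R_\alpha$, and that $\mathbb E|c(Z_0)|^2/\eta\to\sigma_0^2$. Set

$$\sigma^2=\frac{2\gamma(1+\gamma^2)}{\Gamma|D|^2}\int\big(|u|^2+|v|^2\big).\tag{10}$$

**Theorem 2.** *Under these assumptions, the equation $\dot\Psi=-(\gamma+i)K'(\Psi)$ has a unique solution with*

$$\Psi(s)=\psi_v+\chi[e^{\lambda s}]+O(e^{2\Gamma s}),\qquad s\to-\infty,\tag{11}$$

*in $L^2\cap L^\infty$. There are a random angle $\alpha$ and a random time $t_*$ such that, for every fixed $s_1$,*

$$\sup_{0\le t\le t_*+s_1}\|\psi(t)-\mathcal R_\alpha\Psi(t-t_*)\|_\infty\to0\quad\text{in probability},\tag{12}$$

*and*

$$2\Gamma t_*+\ln\big[\eta(\sigma_0^2+\sigma^2)\big]\to G\quad\text{in law},\qquad \Pr(G\le x)=e^{-e^{-x}}.\tag{13}$$

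*If $\sigma_0>0$, the same statements hold for the DPGPE, with the same $\Psi$ and with $\sigma^2$ omitted.*

Equation (12) covers the nonlinear stage of the decay, so it determines the lifetime for a wide class of detection criteria. Suppose that $\Psi$ first has a zero on the detection circle at $s=s_R$, and that its winding number changes there. Then (12) gives $t_R=t_*+s_R+o(1)$, and in law

$$\boxed{\;t_R=\frac1{2\Gamma}\left[\ln\frac1{\eta(\sigma_0^2+\sigma^2)}+G\right]+s_R+o(1).\;}\tag{14}$$

One may instead use a threshold on any $\mathcal R_\alpha$-invariant signal that is continuous in $\|\cdot\|_\infty$, such as the largest change in density. The passage time of $\Psi$ is monotone in the threshold, so it is continuous except at countably many values. Equation (14) then holds at every other threshold that $\Psi$ crosses, with $s_R$ replaced by that passage time.

*Fluctuations.* The limit law has standard deviation $\pi/(2\sqrt6\,\Gamma)$. This is independent of the noise strength, the initial cloud and the detection criterion, so the spread of lifetimes measures $\Gamma$ directly.

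*Role of the noise.* From the same initial ensemble, the limiting DPGPE lifetime distribution is the SPGPE distribution delayed by

$$\Delta t=\frac1{2\Gamma}\ln\Big(1+\frac{\sigma^2}{\sigma_0^2}\Big)>0.\tag{15}$$

This proves, in the limit (3), the ordering observed in [2]. It also shows that the effect is additive, so the ratio of the two lifetimes tends to one.

*Weak damping.* Suppose that as $\gamma\to0$ the mode tends to a real Bogoliubov mode with $\int(u^2-v^2)=1$. Equations (7) and (10) then give $\Gamma\simeq\gamma\Omega\int(u^2+v^2)$ and $\sigma^2\simeq2/\Omega$. In physical units, the noise acts as a seed of $k_BT/\hbar\Omega$ quanta in the precession mode. The ideal-gas values $v=0$, $\Omega=2$ reproduce the logarithm of [6].

*Geometry.* At leading order the trap shape enters only through the noiseless rate $\Gamma$. At $0.78T_c$, the oblate-to-spherical lifetime ratios of [2] are indeed similar with and without noise, at 1.9 and 2.1. At $0.93T_c$ they are 1.3 and 2.6, and we do not expect the limit to describe that case quantitatively. The DPGPE runs of [2] used an imposed vortex offset, so they do not test (15).

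### C. Arbitrary vortex configurations

**Theorem 3.** *Let $\psi(0)$ be any field in the range of $P$ with $\|\psi(0)\|\le L$, and let $\varepsilon>0$. There is $C=C(L,\varepsilon,\mu,\Lambda,\gamma)$ such that the following hold for small $\eta$, with probability at least $1-C\eta$.*

*(i) By time $C\ln(1/\eta)$, the field has come within $\varepsilon$, in $\|\cdot\|_\infty$, of a stationary state with $Q\ge0$.*

*(ii) If $\Lambda=1$, then*

$$\min_\theta\|\psi(t)-e^{i\theta}\psi_0\|_\infty\le\varepsilon\quad\text{whenever }\ C\ln(1/\eta)\le t\le\eta^{-1/2}.$$

The only assumption on the initial state is a bound on its atom number. The theorem thus covers the phase-imprinted thermal states of [2], multiply charged vortices, lattices and tangles.

For $\varepsilon<\min_{|\mathbf x|\le R}\psi_0$, part (ii) says that the ball of radius $R$ contains no phase singularity. For the central vortex in a spherical trap, Theorems 1 and 3 give

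$$(1-\varepsilon)\frac{\ln N}{3\Gamma}\le t_R\le C\ln N$$

with probability tending to one. This needs no assumption on the spectrum or on $\Psi$. It also shows that the order $\ln N$ in part (ii) is optimal.

Part (ii) uses an auxiliary fact. Its proof is the conformal-field argument of Lawson and Simons, as applied by Cheng to the Ginzburg-Landau equation on a sphere [16].

**Lemma 2.** *For $\Lambda=1$, a stationary state $\psi$ with $Q\ge0$ is a ground state.*

*Proof.* Let $\nabla_S$ and $\Delta_S$ be the angular gradient and Laplacian. Set $n_j=x_j/|\mathbf x|$ and $X_j=\nabla_Sn_j\cdot\nabla_S$. On the unit sphere, $[\Delta_S,X_j]=-2n_j\Delta_S$ and $\sum_jn_jX_j=0$. Applying $X_j$ to the stationary equation gives

$$\mathcal HX_j\psi=2n_j|\mathbf x|^{-2}\Delta_S\psi .$$

This holds weakly across the origin, because $X_j\psi\in H^1$ and the right side is in $L^2$. Hence $\sum_jQ(X_j\psi)=0$. Since $Q\ge0$, each $\mathcal HX_j\psi$ vanishes, so $\Delta_S\psi=0$ and $\psi$ is radial.

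The real and imaginary parts of $\psi$ are regular solutions of the same linear radial equation. So $\psi$ is real up to a constant phase. Testing $Q$ on imaginary fields gives $H_0-\mu+\psi^2\ge0$. For every $f$, therefore,

$$K(f)-K(\psi)=\tfrac12\langle f,(H_0-\mu+\psi^2)f\rangle+\tfrac14\int(|f|^2-\psi^2)^2\ge0.\qquad\square$$

## IV. Conclusions

We have derived vortex lifetimes from the three-dimensional SPGPE at fixed $T/T_c$. The departure time of a central vortex is $\ln N/(3\Gamma)$ to leading order, at every coupling and aspect ratio. For a non-degenerate leading mode, one eigenvalue problem and one deterministic trajectory replace the stochastic ensemble and give the whole lifetime distribution. In a spherical trap, all vortex configurations decay in logarithmic time.

The results have three limitations. First, $\gamma$ is held fixed, whereas its microscopic value decreases with $N$, and our constants are not uniform as $\gamma\to0$. Friction from thermal modes below the cutoff is negligible in our limit but can matter at finite $N$. We therefore make no claim about the Hamiltonian equation $\gamma=0$, or about the numerical lifetimes and linear temperature fit of [2]. Second, as in [2], we omit energy damping, which can dominate in experiments [4,8,9]. Third, complete expulsion is proved only for the spherical trap. By Theorem 3(i), it extends to any aspect ratio for which the analogue of Lemma 2 holds.

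## Appendix A: Separating the thermal cloud

Following Da Prato and Debussche [17], we subtract a Gaussian field. Let $A=\max(H_0-\mu,H_0/2)$, defined as a function of $H_0$. Then $S=A-H_0+\mu$ has finite rank. Define $Z$ and $Y$ by

$$dZ=-(\gamma+i)AZ\,dt+\sqrt{2\gamma\eta}\,P\,dW,\qquad Y=\psi-Z.$$

We take $Z(0)=Z_0$ for the data (4), and $Z(0)=0$ in Theorem 3. For the DPGPE we omit $W$. All times below are at most $\eta^{-1/2}$.

**Lemma 3.** *On an event $\mathcal E$ of probability $1-O(\eta)$, at all such times,*

$$\|Z\|_\infty\le\eta^{1/3},\qquad\|Z\|\le\eta^{-1/15},\qquad\big\||Z|^3\big\|\le\eta^{3/5}.\tag{A1}$$

*Proof.* The covariance of $Z(t)$ is at most $C\eta PH_0^{-1}$. For $\epsilon_n\le E$ we have $\epsilon_n^{-1}\le e\int_{1/E}^\infty e^{-s\epsilon_n}ds$. The heat-kernel bound $e^{-sH_0}(\mathbf x,\mathbf x)\le(4\pi s)^{-3/2}$ then gives

$$\mathbb E|Z(\mathbf x,t)|^2\le C\eta E^{1/2}\le C\eta^{3/4}.$$

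Counting modes gives $\mathbb E\|Z\|^2\le C\eta E^2\le C$. As $Z$ is Gaussian, $\mathbb E\|Z\|^p\le C_p$ and $\mathbb E\|Z\|_p^p\le C_p\eta^{3(p-2)/8}$ for $p\ge2$.

We also have $\|\nabla Z\|_\infty\le CE^2\|Z\|$. The Gagliardo-Nirenberg inequality $\|Z\|_\infty\le C_p\|Z\|_p^{1-\vartheta}\|\nabla Z\|_\infty^{\vartheta}$, with $\vartheta=3/(p+3)$, now yields $\mathbb E\|Z\|_\infty^p\le C_p\eta^{3p/8-5}$.

Since $3/8>1/3$ and $p$ is arbitrary, Markov's inequality gives the first two bounds, with a factor $1/2$ to spare, on a time grid of spacing $\eta^{10}$. Between grid points, each of the $O(E^3)$ mode amplitudes changes by at most $\eta^5$, except with exponentially small probability. This changes either norm by at most $CE^{5/2}\eta^5\ll\eta$. The third bound follows from the first two. $\square$

We use the norms

$$\|f\|_\Sigma=\|H_0^{1/2}f\|,\qquad\|f\|_*=\|H_0^{-1/2}f\|,\qquad\|f\|_X=\|H_0^{4/5}f\|,$$

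and the Sobolev embeddings $\Sigma\subset L^6$ and $X\subset L^\infty$. With $\mathcal N(f)=|f|^2f$,

$$\dot Y=-(\gamma+i)P[K'(Y)+\rho],\qquad\rho=\mathcal N(Y+Z)-\mathcal N(Y)-SZ.\tag{A2}$$

On $\mathcal E$ we have $\|\rho\|\le C\eta^{1/3}(1+\|Y\|+\|Y\|_4^2)$. Pairing (A2) with $Y$ gives

$$\frac d{dt}\|Y\|^2\le-\gamma\|Y\|_\Sigma^2+C(1+\|Y\|^2).$$

Hence $\|Y\|_\Sigma\le C$ at some time in $[0,1]$.

Put $g=\|PK'(Y)\|$. Equation (A2) gives $dK(Y)/dt\le-\gamma g^2/2+C\|\rho\|^2$. The functional is coercive, $K(Y)+C\ge c(1+\|Y\|_\Sigma^2+\|Y\|_4^4)$, so $\|\rho\|^2\le C\eta^{2/3}(K+C)$. Gronwall's inequality keeps $K(Y)$ bounded up to time $\eta^{-1/2}$.

It follows that $\mathcal N(Y)$ is bounded in $L^2$. Duhamel's formula and the bound $\|H_0^se^{-(\gamma+i)tH_0}\|\le Ct^{-s}$ then place $Y(t)$, for $t\ge2$, in a fixed set

$$\mathcal K=\{f:\|H_0^{9/10}f\|\le C\}.$$

For the data (4), this holds from $t=0$. The set $\mathcal K$ is compact in $X$, so the $L^2$, $L^\infty$, $\Sigma$ and $X$ topologies agree on it. We take it large enough to contain $\psi_0$ and, when it exists, $\psi_v$.

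With $\beta=\eta^{1/4}$, we have on $\mathcal E$ at these times

$$\frac{dK(Y)}{dt}\le-\frac\gamma2g^2+C\eta^{2/3},\qquad\|\dot Y\|+\|K'(Y)\|_*\le C(g+\beta).\tag{A3}$$

The last bound uses $\|(1-P)\mathcal N(Y)\|_*\le CE^{-1/2}$. Two consequences will be used repeatedly:

- The total increase of $K(Y)$ is $O(\eta^{1/6})$.
- On a closed subset of $\mathcal K$ containing no stationary state, $K(Y)$ decreases at a fixed positive rate. The total time spent there is therefore $O(1)$.

## Appendix B: Leaving a stationary state

We use the Łojasiewicz-Simon inequality [18]. Suppose a real-analytic function on a Hilbert space has a critical point at which its Hessian is Fredholm of index zero. Then, near that point and for some $0<\theta\le1/2$,

$$|K(f)-K(\psi_*)|^{1-\theta}\le C\|K'(f)\|_*.\tag{B1}$$

It applies here because $K$ is a continuous polynomial on $\Sigma$, and $\mathcal H:\Sigma\to\Sigma^*$ is a compact perturbation of the isomorphism $H_0$. By (B1) and compactness, $K$ takes only finitely many values on the stationary states in $\mathcal K$.

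**Lemma 4.** *Let $\psi_*\in\mathcal K$ be stationary. For each sufficiently small $\delta>0$ there is $\Delta>0$ with the following property, valid on $\mathcal E$ for small $\eta$. Suppose (A3) holds from time $t_0$ and $\|Y(t_0)-\psi_*\|_\infty\le\delta/2$. If $\|\psi-\psi_*\|_\infty$ next reaches $\delta$ at a time $t_1\le t_0+\eta^{-1/8}$, then $K(Y(t_1))\le K(Y(t_0))-\Delta$.*

*Proof.* Set $k=K(Y)-K(\psi_*)$ and $\Phi(k)=\int_0^k(|x|^{1-\theta}+\beta)^{-1}dx$. On $[t_0,t_1]$, (A3) and (B1) give

$$\dot k\le-\tfrac\gamma4(g+\beta)^2+C\beta^2,\qquad\beta\le|k|^{1-\theta}+\beta\le C(g+\beta).$$

Thus $d\Phi(k)/dt\le-c(g+\beta)+C\beta$. Integrating,

$$\|Y(t_1)-Y(t_0)\|\le C\,[k(t_0)-k(t_1)]_+^\theta+C\eta^{1/8}.$$

The two endpoints are at least $\delta/3$ apart in $L^\infty$. By compactness, they are a fixed distance apart in $L^2$. $\square$

The next lemma adapts the two-trajectory argument of Jin et al. [19] to a shift of the noise path. It requires no non-degeneracy.

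**Lemma 5.** *Let $\psi_*$ be stationary, with growth rate greater than $\nu>0$. There is $\delta>0$ such that, for small $\eta$, every initial field and every $\tau\ge1$, the SPGPE satisfies*

$$\Pr\big(\|\psi(t)-\psi_*\|_\infty\le\delta\text{ for all }t\le\tau\big)\le C\eta^{-1/4}e^{-\nu\tau/2}.\tag{B2}$$

*Proof.* Increase $\nu$ slightly, if necessary, so that no eigenvalue of $B$ has real part $\nu$. Let $\Pi_+$ be the spectral projection for real parts above $\nu$. Its adjoint has finite-dimensional range in $D(H_0)\subset L^1$, so $\|\Pi_+f\|\le C\|f\|_\infty$.

Define $\mathcal G(t)=e^{tB}(1-\Pi_+)$ for $t>0$, and $\mathcal G(t)=-e^{tB}\Pi_+$ for $t<0$. Each $\mathcal G(t)$ is compact, and $e^{-\nu t}\|\mathcal G(t)\|\le Ce^{-c|t|}$. By dominated convergence,

$$\int e^{-\nu t}\|\mathcal G(t)(1-P)\|\,dt\to0.\tag{B3}$$

Choose $e_+\neq0$ in the range of $\Pi_+$. Let $h(t)=e^{tB}e_+$ on $[0,1]$ and $h=0$ afterwards, normalized so that $\int\|h\|^2dt=1$. For $0\le\vartheta\le1$, let $\psi^\vartheta$ solve (1) with $dW$ replaced by $dW+\vartheta h\,dt$.

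Suppose that, for one noise path, both $\psi^\vartheta$ and $\psi^{\vartheta'}$ stay within $\delta$ of $\psi_*$ until time $\tau$. Their difference $w$ obeys

$$\dot w=Bw+f+\kappa Ph,\qquad w(0)=0,\qquad\kappa=\sqrt{2\gamma\eta}\,(\vartheta-\vartheta'),$$

where $f=(\gamma+i)(1-P)Mw+O(\delta\|w\|)$ in $L^2$. Integrating the $\Pi_+$ component backward and the rest forward gives

$$w(t)=e^{(t-\tau)B}\Pi_+w(\tau)+\int_0^\tau\mathcal G(t-s)(f+\kappa Ph)(s)\,ds.\tag{B4}$$

Let $m=\sup_{t\le\tau}e^{-\nu t}\|w(t)\|$. By (B3), the contribution of $f$ to this weighted norm is at most $[C\delta+o(1)]m$. Hence $m\le C(e^{-\nu\tau}+|\kappa|)$ for small $\delta$.

At $t=0$ the left side of (B4) vanishes, and the term containing $h$ equals $-\kappa[e_++o(1)]$. So $|\kappa|\le Ce^{-\nu\tau}+[C\delta+o(1)]m$. For small $\delta$ we conclude that $|\kappa|\le Ce^{-\nu\tau}$.

For each noise path, the values of $\vartheta$ whose solution stays near $\psi_*$ therefore form a set of diameter at most $C\eta^{-1/2}e^{-\nu\tau}$. If $p_\vartheta$ is the probability of staying, then $\int_0^1p_\vartheta\,d\vartheta$ obeys the same bound. The Cameron-Martin formula and the Cauchy-Schwarz inequality give $p_0^2\le e^{\vartheta^2}p_\vartheta$. Integrating over $\vartheta$ proves (B2). $\square$

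## Appendix C: Growth of the seed

Take the data (4), and work on $\mathcal E$. Put

$$w=\psi-\psi_v,\qquad y=Y-\psi_v,\qquad b(t)=\sup_{s\le t}\|y(s)\|_X .$$

The exact equations are

$$dw=(Bw+f)dt+\sqrt{2\gamma\eta}\,P\,dW,\qquad\dot y=By+f-(\gamma+i)(M-S)Z,$$

$$f=-(\gamma+i)\Big\{P\big[\mathcal N(\psi)-\mathcal N(\psi_v)-Mw\big]-(1-P)\big[\mathcal N(\psi_v)+Mw\big]\Big\}.$$

While $b\le1$, (A1) bounds the first square bracket in $L^2$ by $C(b^2+\eta^{3/5})$. It also gives $\|Mw\|\le C(b+\eta^{1/3})$ and $\|(M-S)Z\|\le C\eta^{1/3}$. Since $\psi_v$ is a Schwartz function, $(1-P)\psi_v$ and $(1-P)\mathcal N(\psi_v)$ are $O(\eta)$ in $X$.

Let $\Pi$ be the finite-rank spectral projection of $B$ for non-negative real parts. On its complement the semigroup decays exponentially. As a map from $L^2$ to $X$ it is compact, with norm at most $Ct^{-4/5}e^{-ct}$. Arguing as in (B3), we obtain

$$\|(1-\Pi)y\|_X\le C(\eta^{1/3}+b^2)+o(1)\,b.\tag{C1}$$

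Also $\|\Pi Z\|\le C\eta^{1/3}$. As long as $b$ stays below a small constant, it follows that

$$b(t)\le C\eta^{1/3}+C\sup_{s\le t}\|\Pi w(s)\|.\tag{C2}$$

The range of $\Pi^*$ lies in $D(H_0)$, so $\|\Pi(1-P)\|\le C/E\le C\eta^{1/2}$. Consequently

$$\|\Pi f\|\le C(b^2+\eta^{3/5}).\tag{C3}$$

This is the essential estimate. The nonlinear force of the thermal cloud on the unstable modes is $O(\eta^{3/5})$, which is smaller than the direct seed of order $\eta^{1/2}$.

Define the linear response

$$\zeta(t)=e^{tB}\Pi Z_0+\sqrt{2\gamma\eta}\int_0^te^{(t-s)B}\,\Pi P\,dW(s).$$

Restrict to the event on which $\|\Pi Z_0\|\le J\sqrt\eta$ and $\|\Pi PW(t)\|\le J(1+t)$ for all $t$. Its probability tends to one as $J\to\infty$, uniformly in $\eta$. Constants may now depend on $J$.

Fix $\Gamma'>\Gamma$, or take $\Gamma'=\Gamma$ if (S) holds. In either case $\|e^{tB}\|\le Ce^{\Gamma't}$. Put $q(t)=\sqrt\eta\,e^{\Gamma't}$. Integration by parts gives $\|\zeta\|\le C_1q$.

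As long as $\|\Pi w\|\le2C_1q$, Duhamel's formula with (C2) and (C3) yields

$$\|\Pi w-\zeta\|\le C\big(q^2+\eta^{1/10}q\big).$$

This is less than $C_1q/2$ when $q\le q_0$, for a small constant $q_0$. By continuity, the assumed bound and the smallness of $b$ persist until $q=q_0$. Combining this with (C1),

$$b\le C(\eta^{1/3}+q),\qquad\|y-\zeta\|_X\le Cq^2+o(1)\qquad\text{for }q\le q_0.\tag{C4}$$

## Appendix D: Proofs of the theorems

### 1. Theorem 1

Choose $\Gamma<\Gamma'<\Gamma/(1-\varepsilon)$. Then $q((1-\varepsilon)t_\eta)\to0$, and (i) follows from (C4) and (A1).

For (ii), apply Lemma 5 with $\nu=\Gamma/(1+\varepsilon/4)$ and $\tau=(1+\varepsilon/2)t_\eta$. The bound (B2) tends to zero. Initially $K(Y)=K(\psi_v)+o(1)$. By Lemma 4, with probability tending to one, $K(Y)\le K(\psi_v)-\Delta/2$ from time $\tau$ onward.

Choose $\Delta_0>0$, independent of $\varepsilon$, so that no stationary state in $\mathcal K$ has $K$ in $[K(\psi_v)-\Delta_0,K(\psi_v))$. By (A3), $K(Y)$ reaches $K(\psi_v)-\Delta_0$ within a further time $O(1)$. It then stays below $K(\psi_v)-\Delta_0/2$.

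This sublevel set of $\mathcal K$ is compact and disjoint from $\mathcal O$. Take $\delta_0$ to be half its $L^\infty$ distance from $\mathcal O$, and use (A1). $\square$

### 2. Theorem 2

Define

$$\xi=\eta^{-1/2}c(Z_0)+\sqrt{2\gamma}\int_0^\infty e^{-\lambda s}\,c(P\,dW).$$

By rotational invariance, $\xi$ is a circular complex Gaussian variable. Each complex mode of $W$ has variance $2\,dt$, so (9) gives

$$\frac{\mathbb E|c(P\,dW)|^2}{dt}\to\frac{2(1+\gamma^2)}{|D|^2}\int\big(|u|^2+|v|^2\big).$$

Hence $\mathbb E|\xi|^2\to\sigma_0^2+\sigma^2$. Set

$$t_*=-\Gamma^{-1}\ln\big(\sqrt\eta\,|\xi|\big),\qquad\alpha=\arg\xi+\Omega t_* .$$

The variable $|\xi|^2/\mathbb E|\xi|^2$ is exponential with mean one, which proves (13).

On the event used in Appendix C, (S) and integration by parts give

$$\zeta(t)=\sqrt\eta\,\big\{\chi[\xi e^{\lambda t}]+O(e^{\Gamma''t})\big\}$$

for some $\Gamma''<\Gamma$. Restrict further to $|\xi|\ge1/J$. Then (C4) gives, for all $s\ge-t_*$ below a fixed value,

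$$\big\|\mathcal R_{-\alpha}Y(t_*+s)-\psi_v-\chi[e^{\lambda s}]\big\|_X\le Ce^{2\Gamma s}+o(1).\tag{D1}$$

The shifted paths take values in $\mathcal K$, and (A3) bounds $\int\|\dot Y\|^2dt$. By the Arzelà-Ascoli theorem, any sequence of them with $\eta\to0$ has a subsequence converging in $X$, locally uniformly in $s$. Passing to the limit in the Duhamel form of (A2) shows that the limit solves $\dot\Psi=-(\gamma+i)K'(\Psi)$. By (D1), it satisfies (11).

To prove uniqueness, let $d$ be the difference of two such solutions. It is $O(e^{2\Gamma s})$, and it obeys $\dot d=Bd+O(e^{\Gamma s}\|d\|)$. Gronwall's inequality gives $\|d(s)\|\le Ce^{\Gamma(s-s')}\|d(s')\|$. Letting $s'\to-\infty$ shows that $d=0$.

The shifted paths therefore converge to $\Psi$, uniformly over the event. Equations (D1) and (11) extend the convergence to all $s\in[-t_*,s_1]$. Adding $Z$ and letting $J\to\infty$ proves (12).

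Lemma 5 was not used, so the argument also applies with $W$ omitted. This gives the DPGPE statement. $\square$

### 3. Theorem 3

Let $\mathcal U\subset\mathcal K$ be the open $\varepsilon/2$-neighbourhood, in $L^\infty$, of the stationary states in $\mathcal K$ with $Q\ge0$. The stationary states in $\mathcal K\setminus\mathcal U$ form a compact set. By Lemma 1, each has a positive growth rate.

Cover this set by finitely many open balls, with centres $\psi_j$ and radii $\delta_j/2$, where $\delta_j$ is small enough for Lemmas 4 and 5. Let $\Delta$ and $\nu$ be the smallest of the corresponding constants.

From $t=2$ onward, define successive *visits* as follows. A visit begins when $Y$ lies in the closure of one of these balls. It ends when $\|\psi-\psi_j\|_\infty$ reaches $\delta_j$.

By the strong Markov property and (B2), each visit lasts longer than $(5/2\nu)\ln(1/\eta)$ with probability at most $C\eta$. By Lemma 4, each shorter visit lowers $K(Y)$ by $\Delta$. Since $K(Y)$ is bounded and its total increase is $o(1)$, there are at most $n$ short visits, with $n$ independent of $\eta$.

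The time spent outside both the balls and $\mathcal U$ is $O(1)$. A union bound over the first $n+1$ visits shows that $Y$ enters $\mathcal U$ by time $C\ln(1/\eta)$, with probability at least $1-C\eta$. With (A1), this proves (i).

For $\Lambda=1$, Lemma 2 identifies the stationary states with $Q\ge0$ as $e^{i\theta}\psi_0$. By compactness, there is $\Delta'>0$ such that every $f\in\mathcal K$ with $K(f)\le K(\psi_0)+2\Delta'$ lies within $\varepsilon/2$ of them.

Repeat the argument with $\mathcal U$ small enough that $K\le K(\psi_0)+\Delta'$ on it. After $Y$ enters $\mathcal U$, its energy increases by at most $O(\eta^{1/6})$ up to time $\eta^{-1/2}$. This proves (ii). $\square$

## References

[1] D. S. Rokhsar, Phys. Rev. Lett. **79**, 2164 (1997).

[2] S. J. Rooney, A. S. Bradley and P. B. Blakie, Phys. Rev. A **81**, 023630 (2010), arXiv:0912.3300.

[3] C. W. Gardiner and M. J. Davis, J. Phys. B **36**, 4731 (2003); P. B. Blakie et al., Adv. Phys. **57**, 363 (2008).

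[4] S. J. Rooney, P. B. Blakie, B. P. Anderson and A. S. Bradley, arXiv:1105.1189; S. J. Rooney et al., Phys. Rev. A **93**, 063603 (2016).

[5] P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **60**, R1779 (1999).

[6] R. A. Duine, B. W. A. Leurs and H. T. C. Stoof, Phys. Rev. A **69**, 053623 (2004).

[7] A. S. Bradley and C. W. Gardiner, arXiv:cond-mat/0509592.

[8] Z. Mehdi, J. J. Hope, S. S. Szigeti and A. S. Bradley, arXiv:2205.04065.

[9] N. A. Krause and A. S. Bradley, arXiv:2612.32175.

[10] F. Haake, J. W. Haus and R. Glauber, Phys. Rev. A **23**, 3255 (1981).

[11] Y. Kifer, Israel J. Math. **40**, 74 (1981); Y. Bakhtin, Stochastic Process. Appl. **118**, 839 (2008); Y. Bakhtin, Probab. Theory Relat. Fields **150**, 1 (2011).

[12] A. de Bouard, A. Debussche and R. Fukuizumi, SIAM J. Math. Anal. **50**, 5887 (2018); S. Mackowiak and A. Minguella, arXiv:2611.08038.

[13] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

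[14] D. L. Feder, A. A. Svidzinsky, A. L. Fetter and C. W. Clark, Phys. Rev. Lett. **86**, 564 (2001).

[15] D. Yan et al., arXiv:1309.7943.

[16] H. B. Lawson and J. Simons, Ann. Math. **98**, 427 (1973); D. R. Cheng, arXiv:1911.04097.

[17] G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003).

[18] L. Simon, Ann. Math. **118**, 525 (1983); P. M. N. Feehan and M. Maridakis, arXiv:1510.03817, Theorem 1.

[19] C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan, arXiv:1703.00887.
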